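\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\def\osc{\mathrm{osc}}

\begin{document}

\title{\Large\bf Gumbel fluctuations for the maximal local time of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By inserting a single cluster into the Poisson representation of super-Brownian motion, the maximum of its local time over a large cube is shown to converge, after centring, to a Gumbel law in dimensions one, two and three. The highest peaks converge to a Poisson process. The same holds for the density in dimension one. The centring is expressed, up to a term of order $\log\log R$, through a semilinear heat equation near blow-up.

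\bigskip\noindent{\bf 2020 Mathematics Subject Classification}: Primary 60J68, 60G70; Secondary 60J55, 60G55, 35K58

\noindent{\bf Keywords and Phrases}: Super-Brownian motion, local time, spatial extremes, Gumbel law, Poisson approximation, blow-up.
\end{abstract}

\section{Introduction}

Let $\{X_t:t\ge0\}$ be a super-Brownian motion on $\R^d$, started from a multiple of Lebesgue measure, and write $\<\phi,\mu\>=\int\phi\,d\mu$. When $d\le3$ there is a continuous random field $L_t^x$, the local time, such that
\begin{equation}\label{LT}
\int_{\R^d}\phi(x)L_t^x\,dx=\int_0^t\<\phi,X_s\>\,ds
\end{equation}
for all Borel $\phi\ge0$ (Iscoe \cite{Iscoe86b}, Sugitani \cite{Sugitani}). When $d=1$ the measure $X_t$ itself has a continuous density (Konno and Shiga \cite{KS}, Reimers \cite{Reimers}). At a fixed time, each of these fields is stationary in space. We ask how large its maximum $M_R$ over $[0,R]^d$ is, and how $M_R$ fluctuates, as $R\to\infty$.

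For stochastic heat equations with Lipschitz coefficients, the growth of such maxima was studied by Conus et al.\ \cite{CJK}. For the super-Brownian density, Hu et al.\ \cite{HWXZ} obtained two-sided exponential bounds on the one-point tail, and Chen and Xia \cite{ChenXia} bounded $M_R$ above by a multiple of $\log R$. Exponential moments of occupation times were studied, for large times, by Iscoe and Lee \cite{IscoeLee}.

The closest earlier work is that of Hong \cite{Hong}, who recently proved for the density that
\begin{equation}\label{hong}
M_R=a_1\log R+(a_2+o(1))(\log R\,\log\log R)^{1/3}
\end{equation}
almost surely, and identified the constants $a_1,a_2>0$. This leaves open both the order of the fluctuations of $M_R$ and their law. For the local time we know of no result that identifies even the leading constant.

The obstacle is the precision required. A limit law calls for the ratio $\P(M_1>z+u)/\P(M_1>z)$ with $u$ fixed. Each of these probabilities, however, carries a subexponential factor which depends on the fine behaviour of a semilinear heat equation at blow-up. We compute the ratio without computing either term. A peak of height $z$ is built from a number of clusters of order $z$, and these obey a law of large numbers. The cost of adding one more cluster can therefore be found exactly.

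Our main result (Theorem \ref{main}) states that $M_R$ has Gumbel fluctuations of order one, for the local time when $d\le3$ and for the density when $d=1$. Section \ref{sec:main} contains its statement, preceded by the notation and the one-point estimates. Section \ref{sec:gumbel} contains its proof, which uses: the cluster decomposition at time $t/2$; the law of large numbers just mentioned; the Mecke formula; and the Poisson approximation of Arratia et al.\ \cite{AGG}. The one-point estimates are proved in Section \ref{sec:proofs}. They adapt the moment method of Sugitani \cite{Sugitani}, two structural observations of Hong \cite{Hong}, and arguments on blow-up due to Weissler \cite{Weissler}, Friedman and McLeod \cite{FM} and Souplet \cite{Souplet}.

\section{Setting, estimates and main result}\label{sec:main}

\subsection{Basic notation}

We write $p_r(x)=(2\pi r)^{-d/2}e^{-|x|^2/2r}$ for the heat kernel, $P_r$ for its semigroup and $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^d,dx)$. Cubes have sides parallel to the axes, and $|Q|$ is the volume of $Q$. Positive constants $c$ and $C$ may change from line to line. For functions of time and space, put
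\[
\Gamma(f,h)(r)=\frac12\int_0^rP_{r-u}\big(f(u)h(u)\big)\,du .
\]

\subsection{Standing conditions}

\begin{hyp}\label{H}
Numbers $q>0$ and $t>0$ are fixed. Under $\P$, the process $X$ is the superprocess with spatial generator $\frac12\Delta$, branching mechanism $\frac12\lambda^2$ and initial state $q\,dx$. One of the following two cases holds:
\[
\begin{array}{lllll}
{\rm(L)}& d\le3, & O_r=\int_0^rX_u\,du, & g_r=\int_0^rp_u\,du, & \kappa=2-d/2;\\[2mm]
{\rm(D)}& d=1, & O_r=X_r, & g_r=p_r, & \kappa=1/2.
\end{array}
\]
\end{hyp}

Hypothesis \ref{H} is in force everywhere below. Let $\phi_k^x$ be the uniform probability density on the ball of centre $x$ and radius $1/k$. For any measure-valued path set
\[
Y_r(x)=\limsup_{k\to\infty}\<\phi_k^x,O_r\>.
\]
Thus $Y:=Y_t$ is the local time in case (L) and the density in case (D).

\subsection{Clusters and moments}

Let $\N_y$ be the canonical measure, which governs a cluster started at $y$, and let $\N=\int\N_y\,dy$. We use four classical facts. For the first three, see Iscoe \cite{Iscoe86a}, Le Gall \cite[Chapters II and IV]{LeGall} and Perkins \cite[Chapter II]{Perkins}. The last follows from Dawson et al.\ \cite[Theorem 3.3]{DIP}.

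\medskip\noindent
(a) Given the past $\mathcal F_s$ at a time $s\ge0$, the process $(X_{s+u})_{u>0}$ is the sum of the atoms of a Poisson process $\Pi_s$ with intensity $\int X_s(dy)\N_y$.

\smallskip\noindent
(b) Let $\phi$ be bounded and integrable, and let $Z_r$ be either $\<\phi,X_r\>$ or $\<\phi,O_r\>$. Then $v_n(r,y)=\N_y[Z_r^n]/n!$ satisfies $v_1(r)=P_r\phi$ or $v_1(r)=g_r*\phi$ respectively, and
\begin{equation}\label{rec}
v_n=\sum_{k=1}^{n-1}\Gamma(v_k,v_{n-k}),\qquad n\ge2 .
\end{equation}
If $\phi\ge0$, then $U(r,y)=\N_y[1-e^{-Z_r}]$ solves $U=v_1-\Gamma(U,U)$.

\smallskip\noindent
(c) The measures $\N_y$ are translates of one another. For Borel $F\ge0$ with $F(0)=0$,
\[
\N_y[F(Y_r(0))]=r^{-1}\N_{y/\sqrt r}[F(r^\kappa Y_1(0))].
\]

\noindent
(d) For $K\ge1$, the $\N_0$-measure of the clusters which charge $\{|x|>K\}$ by time $r$ is at most $Ce^{-cK^2}$, with constants depending on $r$.

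\medskip
Since $X_s$ has mean $q\,dx$, it almost surely gives no mass to a fixed Lebesgue null set. Such sets of starting points $y$ will therefore be ignored. For a cube $Q$ put
\[
\osc_Q(\delta)=\sup\{|Y(x)-Y(x')|:x,x'\in Q,\ |x-x'|\le\delta\}.
\]

\begin{proposition}\label{moments}
{\em(i)} If $0\le f\in L^1\cap L^2$ and $s^{1-d/4}\|f\|_2\le1/16$, then
\[
\log\E\, e^{\<f,X_s\>}\le q\|f\|_1+2qs\|f\|_2^2 .
\]
{\em(ii)} For each $r>0$, the field $Y_r$ is a continuous density of $O_r$, almost everywhere under $\P$ and under every $\N_y$. Recursion $(\ref{rec})$ holds for $Z_r=Y_r(0)$ with $v_1=g$, and $\N[e^{\theta Y_r(0)}-1]<\infty$ for small $\theta>0$.\\
{\em(iii)} For every cube $Q$ of side at most $1$, all $\delta\in(0,1]$ and all $u>0$,
\begin{equation}\label{osc}
\P(\osc_Q(\delta)>u)\le C\exp(-cu\delta^{-1/8}).
\end{equation}
\end{proposition}

The proof is in Subsection \ref{pf:moments}. Put $A_s=Y_s$ in case (L) and $A_s=0$ in case (D). By (a),
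\begin{equation}\label{decomp}
Y_{s+r}(x)=A_s(x)+\sum_{\omega\in\Pi_s}Y_r(x)(\omega)
\end{equation}
holds almost surely for almost every $x$. By Fubini's theorem and stationarity, it holds almost surely for each fixed $x$.

\subsection{Sharp estimates}

For $\theta\ge0$ define, with values in $[0,\infty]$,
\[
V_r^\theta(y)=\N_y\big[e^{\theta Y_r(0)}-1\big],\qquad \Lambda_r(\theta)=\int V_r^\theta(y)\,dy .
\]
Then $\E e^{\theta Y_r(0)}=e^{q\Lambda_r(\theta)}$. Summing (\ref{rec}) shows that $V^\theta$ is the minimal nonnegative solution of $V=\theta g+\Gamma(V,V)$. In case (L) this is the mild form of
\begin{equation}\label{PDE}
\partial_rV=\tfrac12\Delta V+\tfrac12V^2+\theta\delta_0,\qquad V_0=0 .
\end{equation}
In case (D) the mass $\theta\delta_0$ is the initial value instead of the source. Integration in space and (c) give
\begin{gather}
\Lambda_r(\theta)=\theta\|g_r\|_1+\frac12\int_0^r\|V_u^\theta\|_2^2\,du,\label{mass}\\
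\Lambda_r(\theta)=r^{d/2-1}\Lambda_1(r^\kappa\theta),\qquad
\|V_r^\theta\|_2^2=r^{d/2-2}\|V_1^{r^\kappa\theta}\|_2^2 .\label{scaling}
\end{gather}
The blow-up threshold at time $r$ is therefore
\[
\theta_r:=\sup\{\theta:\Lambda_r(\theta)<\infty\}=\theta_1r^{-\kappa}.
\]
We abbreviate $\theta_c=\theta_t$ and $\Lambda=\Lambda_t$.

\begin{proposition}\label{spectral}
{\em(i)} We have $0<\theta_1<\infty$, and $V_r^\theta\in L^1\cap L^2$ whenever $\theta<\theta_r$.\\
{\em(ii)} There is a measure $\sigma$, whose support has minimum $\theta_r$, such that
\[
\N(Y_r(0)\in du)=\Big(\int e^{-\xi u}\sigma(d\xi)\Big)du\qquad\mbox{on }(0,\infty).
\]
For almost every $y$ the same holds under $\N_y$, with a nonzero measure $\sigma_y$ on $[\theta_r,\infty)$. Moreover, for $\theta<\theta_r$,
\begin{equation}\label{typeI}
V_r^\theta\le\frac{\theta\,\theta_r}{\theta_r-\theta}\,g_r .
\end{equation}
\end{proposition}

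\begin{proposition}\label{singular}
For all small $\ep>0$ we have $\Lambda'(\theta_c-\ep)\ge c\,\ep^{-(2-d/2)}$. In case {\rm(L)} we also have
\[
\Lambda(\theta_c-\ep)\le
\begin{cases}
C\big(\ep^{-1}\log(1/\ep)\big)^{1/2}&\mbox{if }d=1,\\
C\log^2(1/\ep)&\mbox{if }d=2,\\
C&\mbox{if }d=3.
\end{cases}
\]
\end{proposition}

Put $I(z)=\sup_{0\le\theta<\theta_c}\{\theta z-q\Lambda(\theta)\}$. This function is convex and $\theta_c$-Lipschitz, and $I(z)/z\to\theta_c$ as $z\to\infty$.

\begin{proposition}\label{tail}
For all large $z$,
\[
z^{-10}e^{-I(z)}\le\P(Y(0)>z)\le e^{-I(z)} .
\]
In particular, $\P(Y(0)>z)=e^{-\theta_cz+o(z)}$.
\end{proposition}

These three statements are proved in Subsections \ref{pf:spectral}, \ref{pf:singular} and \ref{pf:tail}. In case (D), Hong \cite{Hong} obtained the representation under $\N$ in Proposition \ref{spectral}, the exact singularity of $\Lambda$, and two terms of $\log\P(Y(0)>z)$.

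\subsection{Peaks and main result}

Call $x$ a \emph{peak} if it is the lexicographically first maximizer of $Y$ on the closed unit ball centred at $x$. Distinct peaks are more than one unit apart. Set
\begin{gather*}
M_R=\max_{[0,R]^d}Y,\qquad b_R=\inf\{z:R^d\,\P(M_1>z)\le1\},\\
\beta_R=\inf_{0<\theta<\theta_c}\frac{d\log R+q\Lambda(\theta)}{\theta}.
\end{gather*}

\begin{theorem}\label{main}
Under Hypothesis $\ref{H}$, the following hold as $R\to\infty$.\\
{\em(i)} For every $u\in\R$,
\[
\P(M_R-b_R\le u)\longrightarrow\exp(-e^{-\theta_cu}).
\]
{\em(ii)} The point process $\Xi_R$ formed by the pairs $(x/R,\,Y(x)-b_R)$, where $x$ runs over the peaks in $[0,R]^d$, converges in law to a Poisson process with intensity $dx\,\theta_ce^{-\theta_cu}du$. The topology is that of vague convergence on $[0,1]^d\times(-\infty,\infty]$.\\
{\em(iii)} We have $b_R=\beta_R+O(\log\log R)$. Almost surely, $M_R=\beta_R+O(\log\log R)$, and in particular
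\[
\frac{M_R}{\log R}\longrightarrow\frac{d}{\theta_c}=\frac{d\,t^\kappa}{\theta_1}.
\]
{\em(iv)} In case {\rm(L)}, the excess $e_R=\beta_R-\theta_c^{-1}d\log R\ge0$ satisfies
\[
c(\log R)^{1/3}\le e_R\le C(\log R\,\log\log R)^{1/3}
\]
when $d=1$. It is $O((\log\log R)^2)$ when $d=2$ and is bounded when $d=3$.
\end{theorem}

\noindent{\bf Remark:} In case (D), part (i) shows that the error term in (\ref{hong}) is deterministic up to a random variable which converges in law. In case (L), part (iv) shows that a correction as large as a power of $\log R$ occurs only when $d=1$. The centring $b_R$ is a quantile of $M_1$; we do not claim a closed formula for it with error $o(1)$.

\section{Gumbel fluctuations of the maximum}\label{sec:gumbel}

We first describe the clusters which build a high value of $Y$. Two theorems follow from this description: high values do not occur at two separate places, and raising a high value by $u$ costs a factor $e^{-\theta_cu}$. Theorem \ref{main} is then deduced from them.

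Throughout this section $s=t/2$, $\Pi=\Pi_s$ and $A=A_s$. For a cluster $\omega$ we write $\omega(x)=Y_s(x)(\omega)$. This function is continuous, and by (d) it has compact support. Identity (\ref{decomp}) reads
\[
Y(x)=A(x)+\sum_{\omega\in\Pi}\omega(x).
\]
Since $\theta_s>\theta_c$, we may fix $\theta'\in(\theta_c,\theta_s)$. Put $V=V_s^{\theta'}$. Then $V\in L^1\cap L^2$ and $\E e^{\theta'A(0)}<\infty$.

A family of events $E_z$, $z\ge1$, is called \emph{negligible} if $\P(E_z)\le Ce^{-(\theta_c+c)z}$ for some $c,C>0$. It is so \emph{uniformly} in a parameter if $c$ and $C$ do not depend on that parameter. By Proposition \ref{tail}, a negligible family has probability $o(\P(Y(0)>z+u))$ for each fixed $u$.

Two such families are already available. First, let $c_1=s^{d/4-1}/(32\theta_c)$. Proposition \ref{moments}(i), applied to $2\theta_cf/\ep$, shows that
\begin{equation}\label{small}
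f\ge0,\quad\|f\|_2\le c_1\ep\quad\Longrightarrow\quad\P(\<f,X_s\>>\ep z)\le Ce^{-2\theta_cz},
\end{equation}
where $C$ depends only on an upper bound for $\|f\|_1/\ep$. Second, by (\ref{osc}), for each $\eta>0$ and all sufficiently small $\delta$,
\begin{equation}\label{net}
\{\osc_Q(\delta)>\eta z\}\ \mbox{is negligible, uniformly over cubes $Q$ of side at most $1$.}
\end{equation}
A negligible family stays negligible when $z$ is replaced by $(1-\eta)z$ with $\eta$ small. Thus (\ref{net}) lets us pass from the points of a finite net to a whole cube.

The first lemma says that a high value needs a mass of order $z$ at time $s$.

\begin{lemma}\label{lem:mass}
Let $\ep_0=(\theta'-\theta_c)/4$ and $\eta_0=c_1\ep_0$. The events
\[
\{Y(x)>z,\ \<n,X_s\>\le\ep_0z\}
\]
are negligible, uniformly over points $x$ and Borel functions $n\ge0$ such that
$\|(V(\cdot-x)-n)^+\|_2\le\eta_0$.
\end{lemma}

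\begin{proof}
By stationarity we take $x=0$. We have $\E[e^{\theta'Y(0)}|\mathcal F_s]=e^{\theta'A(0)+\<V,X_s\>}$, so
\[
\P\big(Y(0)>z,\ \<V,X_s\>\le2\ep_0z\big)\le e^{-(\theta_c+2\ep_0)z}\,\E e^{\theta'A(0)} .
\]
If $\<V,X_s\>>2\ep_0z$ and $\<n,X_s\>\le\ep_0z$, then $\<(V-n)^+,X_s\>>\ep_0z$. This last event is negligible by (\ref{small}), uniformly because $\|(V-n)^+\|_1\le\|V\|_1$.
\end{proof}

The second lemma is the law of large numbers. On $\{Y(x)>z\}$, the clusters are distributed as if their intensity had been multiplied by $e^{\theta_c\omega(x)}$. For a measurable function $F$ of a cluster, put
\[
\Pi(F)=\sum_{\omega\in\Pi}F(\omega),\qquad m_x(F)=\int X_s(dy)\,\N_y\big[Fe^{\theta_c\omega(x)}\big].
\]

\begin{lemma}\label{lem:LLN}
Fix $\ep>0$ and $K<\infty$. The events
\[
\{Y(x)>z,\ |\Pi(F)-m_x(F)|>\ep z\}
\]
are negligible, uniformly over points $x$ and functions $F$ such that $|F|\le1$ and $n_F(y):=\N_y|F|$ satisfies $\|n_F\|_1+\|n_F\|_2\le K$.
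\end{lemma}

\begin{proof}
Take $x=0$. Since $F$ may be replaced by $-F$, it is enough to treat $\Pi(F)-m_0(F)>\ep z$. Let $\lambda\in(0,1]$ satisfy $\lambda^2<\theta_c$. Put $\theta=\theta_c-\lambda^2$ and $h(y)=\N_y[(e^{\lambda F}-1)e^{\theta\omega(0)}]$. The exponential formula for $\Pi$ gives
\begin{equation}\label{expo}
\E\exp\big(\theta Y(0)+\lambda\Pi(F)-\<h,X_s\>\big)=\E e^{\theta Y(0)}<\infty .
\end{equation}
We have $e^{\lambda F}-1\le\lambda F+\lambda^2|F|$, and $0\le e^{\theta_cu}-e^{\theta u}\le\lambda^2ue^{\theta_cu}$ for $u\ge0$. Hence
\[
\<h,X_s\>\le\lambda m_0(F)+\lambda^2\<f,X_s\>,\qquad
f(y):=\N_y\big[(|F|+\omega(0))e^{\theta_c\omega(0)}\big].
\]
Because $\theta'>\theta_c$, we have $f\le n_F+CV$. We can thus fix $\lambda\le\ep/4$, depending only on $\ep$ and $K$, such that $\lambda\|f\|_2\le c_1\ep/2$. By (\ref{small}), $\lambda\<f,X_s\>\le\ep z/2$ outside a negligible event.

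Suppose that this bound holds, that $Y(0)>z$, and that $\Pi(F)-m_0(F)>\ep z$. Then the exponent on the left of (\ref{expo}) is at least
\[
(\theta_c-\lambda^2+\lambda\ep/2)z\ge(\theta_c+\lambda\ep/4)z .
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{twin}
Fix $\delta>0$. The event that there exist $x\in Q$ and $x'\in Q'$ with $|x-x'|\ge\delta$, $Y(x)>z$ and $Y(x')>z$ is negligible, uniformly over unit cubes $Q$ and $Q'$.
\end{theorem}

\begin{proof}
By (\ref{net}) and stationarity, it suffices to show that $\{Y(0)>z,\,Y(x)>z\}$ is negligible uniformly in $|x|\ge\delta/2$. Let $F_x=e^{-\omega(x)}-e^{-\omega(0)}$. Since $|F_x|\le\min(1,\omega(0)+\omega(x))$ and $g_s\in L^1\cap L^2$, Lemma \ref{lem:LLN} applies to $F_x$ uniformly in $x$. Moreover,
\[
m_0(F_x)-m_x(F_x)=\<n_x,X_s\>,\qquad
n_x(y):=\N_y\big[F_x\,(e^{\theta_c\omega(0)}-e^{\theta_c\omega(x)})\big].
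\]
The integrand defining $n_x$ is nonnegative, and it vanishes only where $\omega(0)=\omega(x)$. The means of $\omega(0)$ and $\omega(x)$ under $\N_y$ are $g_s(y)$ and $g_s(y-x)$, which differ for almost every $y$. Hence $n_x>0$ almost everywhere. This remains true for $x=\infty$, with the convention $\omega(\infty)=0$.

We claim that for some $k$,
\begin{equation}\label{unif}
\sup_{|x|\ge\delta/2}\|(V-kn_x)^+\|_2\le\eta_0 .
\end{equation}
Otherwise there are points $x_k$ with $\|(V-kn_{x_k})^+\|_2>\eta_0$. Along a subsequence they converge to some $x\ne0$ in $\R^d\cup\{\infty\}$. Fatou's lemma gives $\liminf n_{x_k}\ge n_x>0$ almost everywhere along this subsequence. Then $(V-kn_{x_k})^+\to0$ in $L^2$ by dominated convergence, a contradiction.

Now suppose that $Y(0)>z$ and $Y(x)>z$. Outside a uniformly negligible event, Lemma \ref{lem:mass} and (\ref{unif}) give $m_0(F_x)-m_x(F_x)>\ep_0z/k$, while Lemma \ref{lem:LLN} places both $m_0(F_x)$ and $m_x(F_x)$ within $\ep_0z/(2k)$ of $\Pi(F_x)$. These statements are incompatible.
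\end{proof}

Let $\Phi(z)$ be the expected number, per unit volume, of peaks higher than $z$. Write $M(Q)=\max_QY$.

\begin{corollary}\label{volume}
For every closed cube $Q$ of side at most $1$, both $\P(M(Q)>z)$ and the probability that $Q$ contains a peak higher than $z$ are asymptotic to $|Q|\Phi(z)$ as $z\to\infty$.
\end{corollary}

\begin{proof}
Let $\pi(z)$ be the second probability, let $Q^\delta$ be the closed $\delta$-neighbourhood of $Q$, and fix $\delta<1$. The number of peaks in $Q$ is bounded. By Theorem \ref{twin}, the event that two of them are higher than $z$ is negligible.

By the same theorem, $\{Y>z\}\cap Q^2$ has diameter at most $\delta$ outside a negligible event. If this set meets $Q$, the lexicographically first maximizer of $Y$ on $Q^2$ lies in $Q^\delta$ and is a peak. Therefore
\[
|Q|\Phi(z)-Ce^{-(\theta_c+c)z}\le\pi(z)\le\P(M(Q)>z)\le|Q^\delta|\Phi(z)+Ce^{-(\theta_c+c)z}.
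\]
The errors are $o(\P(M(Q)>z))$ by Proposition \ref{tail}. Let $z\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{ratio}
For every $u\in\R$, we have $\Phi(z+u)/\Phi(z)\to e^{-\theta_cu}$ as $z\to\infty$.
\end{theorem}

\begin{proof}
Fix $0<\ep<a$. For $\delta\le1$ let $Q=[0,\delta]^d$, and let $H$ be the set of clusters with $|\omega(x)-a|\le\ep$ for all $x\in Q$. Put $n(y)=\N_y(H)$, so that $n\le g_s/(a-\ep)$.

As $\delta\downarrow0$, the function $n$ increases to a limit which is at least $\N_y(|\omega(0)-a|<\ep)$. By Proposition \ref{spectral}(ii), this is positive for almost every $y$. By dominated convergence and the continuity of translations in $L^2$, we can fix $k$ and $\delta$ such that
\[
\|(V(\cdot-x)-kn)^+\|_2\le\eta_0\qquad\mbox{for all }x\in Q .
\]

Let $\nu=\Pi(1_H)$ be the number of clusters in $H$, and let $J=\<n,X_s\>$ be its conditional mean. Consider the event
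\[
G=\big\{J>0,\quad e^{\theta_c(a-2\ep)}J\le\nu,\quad \nu+1\le e^{\theta_c(a+2\ep)}J\big\}.
\]
For $x\in Q$, the definition of $H$ gives
\[
e^{\theta_c(a-\ep)}J\le m_x(1_H)\le e^{\theta_c(a+\ep)}J .
\]
On $\{Y(x)>z\}$ and outside a negligible event, Lemma \ref{lem:mass} gives $J>\ep_0z/k$, and Lemma \ref{lem:LLN} gives $|\nu-m_x(1_H)|\le\ep'z$ for any prescribed $\ep'>0$. With $\ep'$ small and $z$ large, these bounds imply $G$. Thus $\{Y(x)>z\}\setminus G$ is negligible uniformly in $x\in Q$. Writing $M=M(Q)$, we conclude from (\ref{net}) that
\begin{equation}\label{good}
\P(M>z,\ G)\sim\P(M>z).
\end{equation}

We now insert a cluster. Given $\mathcal F_s$, regard $M$ as the function
\[
M(\Pi)=\sup_{x\in Q\cap\mathbb Q^d}\Big(A(x)+\sum_{\omega\in\Pi}\omega(x)\Big)
\]
of the Poisson process. Adding an atom $\omega\in H$ raises $\nu$ by one and raises $M$ by an amount between $a-\ep$ and $a+\ep$. The Mecke formula \cite[Theorem 4.1]{LP} states that, for measurable $T\ge0$,
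\[
\E\Big[\sum_{\omega\in\Pi}T(\omega,\Pi)\,\Big|\,\mathcal F_s\Big]
=\E\Big[\int X_s(dy)\int\N_y(d\omega)\,T(\omega,\Pi+\delta_\omega)\,\Big|\,\mathcal F_s\Big].
\]
With $T=1_H(\omega)J^{-1}1\{J>0,\ M>z+a+\ep\}$ it yields
\[
e^{\theta_c(a-2\ep)}\,\P(M>z+a+\ep,\ G)\le\E\Big[\frac\nu J;\ J>0,\ M>z+a+\ep\Big]\le\P(M>z).
\]
With $T=1_H(\omega)\nu^{-1}1\{\nu\ge1,\ M>z+a-\ep\}$ it yields
\[
\P(M>z+a-\ep)\ge\E\Big[\frac J{\nu+1};\ M>z\Big]\ge e^{-\theta_c(a+2\ep)}\,\P(M>z,\ G).
\]
By (\ref{good}) and Corollary \ref{volume},
\[
\limsup_{z\to\infty}\frac{\Phi(z+a+\ep)}{\Phi(z)}\le e^{-\theta_c(a-2\ep)},\qquad
\liminf_{z\to\infty}\frac{\Phi(z+a-\ep)}{\Phi(z)}\ge e^{-\theta_c(a+2\ep)} .
\]
These bounds no longer involve $Q$. For $u>0$, take $a=u-\ep$ in the first and $a=u+\ep$ in the second, and let $\ep\to0$. The case $u<0$ follows by taking reciprocals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
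We begin with the centring. Apply (\ref{osc}) with $u=1$ and $\delta=z^{-16}$, and take a union bound over a $\delta$-net of the unit cube. This gives
\[
\P(Y(0)>z)\le\P(M_1>z)\le Cz^{16d}\,\P(Y(0)>z-1)+Ce^{-cz^2}.
\]
By Proposition \ref{tail},
\begin{equation}\label{supTail}
\log\P(M_1>z)=-I(z)+O(\log z).
\end{equation}
The definition of $\beta_R$ says that $I(\beta_R)=d\log R$. The slope of $I$ is eventually at least $\theta_c/2$. Hence $b_R=\beta_R+O(\log\log R)$, and both are asymptotic to $\theta_c^{-1}d\log R$.

For every $\eta>0$ we have $\P(M_1>b_R+\eta)\le R^{-d}\le\P(M_1>b_R-\eta)$. Corollary \ref{volume} and Theorem \ref{ratio} therefore give
\begin{equation}\label{intensity}
R^d\,\Phi(b_R+u)\longrightarrow e^{-\theta_cu}.
\end{equation}

Next we reduce to a finite range of dependence. Put $K=\log R$. Remove from $\Pi_0$ every cluster which, by time $t$, travels farther than $K$ from its starting point. For a unit cube $Q$, fact (d) shows that the removal changes $O_t$ on $Q^2$ with probability at most
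\begin{equation}\label{trunc}
C\int\exp\big(-c\max(K,\mathrm{dist}(y,Q^2))^2\big)\,dy\le R^{-3d}
\end{equation}
for large $R$. After the removal, the restriction of $O_t$ to $Q^2$ depends only on clusters started within distance $K+2$ of $Q$.

Let $S\subset[0,1]^d\times(u,\infty]$ be a finite union of rectangles, and let $\mu(S)$ be its measure under $dx\,\theta_ce^{-\theta_cv}dv$. By stationarity and (\ref{intensity}), $\E\,\Xi_R(S)\to\mu(S)$. For $i\in\mathbb Z^d\cap[0,R]^d$, let $\chi_i$ indicate that some peak in $i+[0,1)^d$ contributes to $\Xi_R(S)$. Then $\E\chi_i=O(R^{-d})$. Distinct peaks are more than one unit apart, so Theorem \ref{twin} gives
\[
\E[\chi_i\chi_j]=O(R^{-d-c})\quad(i\ne j),\qquad \sum_i\E\chi_i=\E\,\Xi_R(S)+O(R^{-c}).
\]
Each $\chi_i$ is a function of the restriction of $O_t$ to the $2$-neighbourhood of its cube. Let $\chi_i'$ be the same function evaluated after the removal. Then $\chi_i'$ is independent of $\{\chi_j':|j-i|_\infty>3K\}$. In this situation, Arratia et al.\ \cite[Theorem 1]{AGG} give
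\[
\Big|\P\Big(\sum_i\chi_i'=0\Big)-e^{-\sum_i\E\chi_i'}\Big|
\le\sum_{|i-j|_\infty\le3K}\E\chi_i'\,\E\chi_j'+\sum_{0<|i-j|_\infty\le3K}\E[\chi_i'\chi_j'] .
\]
By (\ref{trunc}) the right side is $O(K^dR^{-c})$, and it follows that $\P(\Xi_R(S)=0)\to e^{-\mu(S)}$. Convergence of the means and of the void probabilities on such sets implies convergence to a simple limit, by Kallenberg's criterion \cite[Proposition 3.22]{Resnick}. This proves (ii).

Cover $[0,R]^d$ by $O(R^d)$ unit cubes contained in it. By Corollary \ref{volume}, the probability that $Y$ exceeds $b_R+u$ on a given one of them, although that cube contains no peak higher than $b_R+u$, is $o(R^{-d})$. Taking $S=[0,1]^d\times(u,\infty]$ above now proves (i).

For the almost sure statement in (iii), put $z_\pm=\beta_R\pm C_0\log\log R$. If $C_0$ is large, then (\ref{supTail}) and a union bound give $\P(M_R>z_+)\le(\log R)^{-2}$ for large $R$. Sampling $Y$ on a grid of spacing $3K$ and using (\ref{trunc}), we also obtain
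\[
\P(M_R\le z_-)\le\exp\Big(-(R/3K)^d\big(\P(Y(0)>z_-)-R^{-3d}\big)\Big)+R^{-d}.
\]
By Proposition \ref{tail}, this too is at most $(\log R)^{-2}$ when $C_0$ is large. Apply the Borel--Cantelli lemma along $R=2^n$. Since $M_R$ is nondecreasing and $\beta_{2R}-\beta_R=O(1)$, (iii) follows.

Finally, put $\ell=d\log R$. Then
\[
e_R=\inf_{0<\ep<\theta_c}\frac{\ep\ell/\theta_c+q\Lambda(\theta_c-\ep)}{\theta_c-\ep}.
\]
The upper bounds in (iv) follow from Proposition \ref{singular}, with $\ep=\ell^{-2/3}(\log\ell)^{1/3}$ when $d=1$ and $\ep=1/\ell$ otherwise. When $d=1$, integrating the lower bound on $\Lambda'$ gives $\Lambda(\theta_c-\ep)\ge c\,\ep^{-1/2}$ for small $\ep$. Hence $e_R\ge c\,\ell^{1/3}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{moments}}\label{pf:moments}

Fix $r>0$ and let $\|f\|_*=\sup_{0<u\le r}u^\alpha\|f(u)\|_2$, where either $\alpha=0$, or $\alpha=3/8$ and $d=1$. Since $\|P_u(fh)\|_2\le u^{-d/4}\|f\|_2\|h\|_2$, we have
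\[
\|\Gamma(f,h)\|_*\le K\|f\|_*\|h\|_*,\qquad \|\Gamma(f,h)(r)\|_1\le C\|f\|_*\|h\|_*,
\]
with $K<\infty$. One may take $K=2r^{1-d/4}$ when $\alpha=0$. Comparison of (\ref{rec}) with the recursion for the Catalan numbers gives
\begin{equation}\label{catalan}
\|v_n\|_*\le(4K)^{n-1}\|v_1\|_*^n,\qquad \|v_n(r)\|_1\le(C\|v_1\|_*)^n\quad(n\ge2).
\end{equation}

For (i), monotone convergence lets us assume that $f$ is bounded. Take $r=s$, $\alpha=0$ and $v_1(u)=P_uf$. Then $v=\sum_nv_n$ satisfies $\|v\|_*\le2\|f\|_2$ and $v=v_1+\Gamma(v,v)$. Therefore $\|v(s)\|_1\le\|f\|_1+2s\|f\|_2^2$, and (i) follows from (a).

For (ii) and (iii), take $\alpha=0$ in case (L) and $\alpha=3/8$ in case (D), so that $\|g\|_*<\infty$. The bound $\|p_u(\cdot-x)-p_u\|_2\le C|x|^{1/4}u^{-d/4-1/8}$ gives
\[
\|g(\cdot-x)-g(\cdot-x')\|_*\le C|x-x'|^{1/4}.
\]
In particular, $g*\phi_k^x\to g(\cdot-x)$ in this norm. By (\ref{catalan}), the sequence $\<\phi_k^x,O_r\>$ is Cauchy in $L^n(\N)$ for every even $n$, hence for every $n\ge2$. The difference $D$ of the limits at $x$ and $x'$ satisfies
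\[
\N[D^n]\le n!\,(C|x-x'|^{1/4})^n\qquad(n\mbox{ even}).
\]
Cumulants under $\P$ are $q$ times the moments under $\N$, and the first cumulant of a difference vanishes. The limits thus exist under $\P$ as well, and $\E\exp(\pm cD/|x-x'|^{1/4})\le C$. So $\|D\|_{L^n}\le Cn|x-x'|^{1/4}$ under both measures.

Dyadic chaining, which does not require the measure to be finite, now produces a continuous version of the limit. For even $n\ge8d$, its oscillation at scale $\delta$ on a unit cube has $L^n$ norm at most
\[
C\sum_{j:\,2^{-j}\le2\delta}2^{jd/n}\,n\,2^{-j/4}\le Cn\delta^{1/8}.
\]
Integration against test functions shows that this version is a density of $O_r$, so it equals $Y_r$. Markov's inequality, with $n$ of order $u\delta^{-1/8}$, gives (\ref{osc}).

Continuity under $\N$ passes to each $\N_y$ by translation. The formula for $v_n$ passes to the limit when $n\ge2$, and for $n=1$ it follows from Fubini's theorem. The exponential moment in (ii) is finite by (\ref{catalan}). \qed

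\subsection{Proof of Proposition \ref{spectral}}\label{pf:spectral}

Proposition \ref{moments}(ii) gives $\theta_1>0$. Suppose that $\Lambda_2(\theta)<\infty$. For almost every $y$, the function $h(u)=P_{2-u}V_u^\theta(y)$ is bounded on $[1,2)$ by $V_2^\theta(y)<\infty$. The integral equation and Jensen's inequality give
\[
h(u)\ge\theta P_1g_1(y)+\frac12\int_1^uh(w)^2\,dw .
\]
Comparison with $h'=h^2/2$ forces $\theta P_1g_1(y)\le2$. Hence $\theta_1<\infty$.

If $\theta<\theta_r$, then $\theta<\theta_{r'}$ for some $r'>r$. By (\ref{mass}), $V_u^\theta\in L^2$ for some $u\in(r,r')$. Then (\ref{scaling}) and monotonicity in $\theta$ give $V_r^\theta\in L^2$. This proves (i).

For (ii) we follow the idea of Hong \cite{Hong} of using complete Bernstein functions. These are the Bernstein functions whose L\'evy measure has a completely monotone density. They form a convex cone which is closed under composition and pointwise limits \cite[Chapters 6 and 7]{SSV}.

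Fix $\eta>0$ and let $U=\N_y[1-\exp(-\lambda\<p_\eta,O_r\>)]$. In case (L), $U$ is the smooth solution of $\partial_rU=\frac12\Delta U-\frac12U^2+\lambda p_\eta$ which starts from $0$. With $h=r/m$, define
\[
U^0=0,\qquad U^{j+1}=P_h\Big(\frac{U^j}{1+hU^j/2}\Big)+h\lambda p_\eta .
\]
In case (D), omit the source and start from $U^0=\lambda p_\eta$. Each step is a contraction for the supremum norm on nonnegative functions, and the exact solution satisfies it with error $O(h^2)$. So $U^m\to U$. The maps $\lambda\mapsto\lambda$ and $\lambda\mapsto\lambda/(1+h\lambda/2)$ are complete Bernstein functions. By the closure properties, so are $U^j(y)$, $U(y)$ and $\int U(y)\,dy$, as functions of $\lambda$.

As $\eta\to0$, we have $\<p_\eta,O_r\>\to Y_r(0)$ almost everywhere. The first moments converge under $\N$, and under $\N_y$ for almost every $y$. By Scheff\'e's lemma the convergence holds in $L^1$ for these measures. Hence $\N[1-e^{-\lambda Y_r(0)}]$ and $\N_y[1-e^{-\lambda Y_r(0)}]$ are complete Bernstein functions. Their L\'evy measures are the laws of $Y_r(0)$ on $(0,\infty)$, so Bernstein's theorem provides $\sigma$ and $\sigma_y$.

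We have
\[
\Lambda_r(\theta)=\int\frac{\theta}{\xi(\xi-\theta)}\,\sigma(d\xi)<\infty
\]
when $\theta$ lies below the support of $\sigma$, and $\Lambda_r(\theta)=\infty$ when $\theta$ exceeds its minimum. That minimum is therefore $\theta_r$. In the same way, $\sigma_y$ is carried by $[\theta_r,\infty)$. Finally, $\int\xi^{-2}\sigma_y(d\xi)=g_r(y)>0$, and $\xi/(\xi-\theta)\le\theta_r/(\theta_r-\theta)$ for $\xi\ge\theta_r$. This gives (\ref{typeI}). \qed

\subsection{Proof of Proposition \ref{singular}}\label{pf:singular}

Put $\theta=\theta_c-\ep$. The lower bound comes from a continuation argument in $L^2$, as in Weissler \cite{Weissler}. Let $s=2t\ep/(\kappa\theta_c)$. For small $\ep$ we have $\theta_{t+s}<\theta$ and $2\theta<\theta_s$. By (\ref{decomp}) and the Cauchy--Schwarz inequality,
\[
\infty=\big(\E e^{\theta Y_{t+s}(0)}\big)^2\le\E e^{2\theta A_s(0)}\;\E e^{2\<V_t^\theta,X_s\>}.
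\]
The first factor on the right is finite. Proposition \ref{moments}(i) therefore forces $2s^{1-d/4}\|V_t^\theta\|_2>1/16$, so that $\|V_t^\theta\|_2^2\ge c\,\ep^{-(2-d/2)}$.

By (\ref{scaling}) and dominated convergence, the integrand in (\ref{mass}) is continuous at $u=t$. Differentiate (\ref{mass}) and the first identity of (\ref{scaling}) at $r=t$. Since $\Lambda(\theta)\le\theta\Lambda'(\theta)$, we get
\[
\tfrac12\|V_t^\theta\|_2^2\le t^{-1}\big((d/2-1)\Lambda(\theta)+\kappa\theta\Lambda'(\theta)\big)\le C\Lambda'(\theta).
\]
This proves the lower bound.

For the upper bounds we use the maximum principle of Friedman and McLeod \cite{FM}, with a logarithmic auxiliary function as in Souplet \cite{Souplet}. We first smooth the source. For $0<\eta\le t$ and $r\le t$, let
\[
v(r,y)=\N_y\big[\exp(\theta\<p_\eta,O_r\>)-1\big].
\]
Jensen's inequality gives $v\le p_\eta*V_t^\theta\le\eta^{-d/4}\|V_t^\theta\|_2$. So $v$ is bounded and vanishes at infinity uniformly in $r\le t$. It is the smooth solution of (\ref{PDE}) with $p_\eta$ in place of $\delta_0$.

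The product $p_ap_b$ is a multiple of $p_{ab/(a+b)}$. As in \cite{Hong}, induction in (\ref{rec}) shows that $v(r)$ is a positive mixture of kernels $p_a$ with $a\le r+\eta\le2t$. With $\rho=|y|$, it follows that
\begin{equation}\label{gauss}
v_\rho/\rho\le-v/(2t).
\end{equation}

Let $\gamma=\min(1/4,1/(2et))$ and $F(v)=\gamma v^2/\log v$. On the compact space-time set $\{v\ge e\}$, consider $W=v_\rho/\rho+F(v)$ as a radial function on $\R^{d+2}$. Direct differentiation gives
\begin{align*}
\big(\partial_r-\tfrac12\Delta_{d+2}\big)W={}&(v-F')W+\big(FF'-vF+\tfrac12v^2F'\big)\\
&-\tfrac12F''v_\rho^2+\theta p_\eta\,(F'-1/\eta).
\end{align*}
The second term on the right is at most $(2\gamma^2-\gamma/2)v^3/\log^2v\le0$. The third is nonpositive because $F$ is convex. The fourth is nonpositive for small $\eta$, because $F'\le v\le\eta^{-d/4}\|V_t^\theta\|_2$ and $d<4$. By (\ref{gauss}), $W\le0$ where $v=e$, and the set $\{v\ge e\}$ does not meet $r=0$. The maximum principle gives $W\le0$ on this set.

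Wherever $v\ge e$, we thus have $\partial_\rho[(1+\log v)/v]\ge\gamma\rho$, and so $(1+\log v)/v\ge\gamma\rho^2/2$. Combine this with (\ref{gauss}) and let $\eta\to0$. Fatou's lemma yields, with $C$ independent of $\theta$,
\[
V_t^\theta(y)\le C|y|^{-2}\log(e/|y|)\quad(|y|\le1),\qquad
V_t^\theta(y)\le Ce^{-|y|^2/4t}\quad(|y|\ge1).
\]
This bound is integrable when $d=3$. When $d\le2$, replace it near the origin by $V_t^\theta\le Cg_t/\ep$, which is (\ref{typeI}). Do so on $|y|\le\ep$ when $d=2$, and on $|y|\le(\ep\log(1/\ep))^{1/2}$ when $d=1$. Integration gives the stated bounds. \qed

\subsection{Proof of Proposition \ref{tail}}\label{pf:tail}

The upper bound is Chernoff's inequality. For the lower bound, let $\sigma$ be the measure of Proposition \ref{spectral} with $r=t$. The variable $Z=Y(0)$ has L\'evy density $qe^{-\theta_cu}k(u)$, where
\[
k(u)=\int e^{-(\xi-\theta_c)u}\sigma(d\xi)
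\]
is nonincreasing.

We first bound $k$ from below. We have $\Lambda'(\theta)=\int(\xi-\theta)^{-2}\sigma(d\xi)$ and $\int\xi^{-2}\sigma(d\xi)<\infty$. Apply Proposition \ref{singular} at $\theta=\theta_c-\eta^5$, and split the integral at $\theta_c+\eta$. For small $\eta$,
\[
c\,\eta^{-5/2}\le\eta^{-10}\sigma([\theta_c,\theta_c+\eta])+C\eta^{-2}.
\]
Hence $\sigma([\theta_c,\theta_c+\eta])\ge\eta^8$, and
\begin{equation}\label{edge}
k(u)\ge e^{-1}u^{-8}\qquad\mbox{for large }u .
\end{equation}

Next let $\theta=\theta_c-\ep$ and $d\P^\theta=e^{\theta Z-q\Lambda(\theta)}d\P$. Under $\P^\theta$, the variable $Z$ is infinitely divisible, with cumulants
\[
m_j=q\,j!\int(\xi-\theta)^{-j-1}\sigma(d\xi).
\]
Thus $m_2\le2m_1/\ep$ and $m_3\le3m_2/\ep$. Put $w=\ep\sqrt{m_2}$. Write $Z$ as a sum of $n$ independent, identically distributed nonnegative terms, apply the Berry--Esseen theorem with constant $1$, and let $n\to\infty$. The distribution function of $(Z-m_1)/\sqrt{m_2}$ is then within $m_3/m_2^{3/2}\le3/w$ of the standard normal one.

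If $w\ge20$, this gives $\P^\theta(|Z-m_1|\le20/\ep)\ge3/w$. If $w<20$, Chebyshev's inequality gives $\P^\theta(|Z-m_1|\le40/\ep)\ge3/4$. For large $z$, choose $\theta\in(0,\theta_c)$ such that $m_1+40/\ep=z$, which is possible by continuity. Then $w^2\le2\theta_cz$, so in both cases
\[
\P^\theta(z-80/\ep\le Z\le z)\ge cz^{-1/2}.
\]
It follows that
\begin{equation}\label{below}
\E\big[e^{\theta_cZ};Z\le z\big]=e^{q\Lambda(\theta)}\,\E^\theta\big[e^{\ep Z};Z\le z\big]\ge cz^{-1/2}e^{\theta_cz-I(z)} .
\end{equation}

Finally, the Mecke formula gives
\[
\E[Zh(Z)]=q\int_0^\infty\E[h(Z+u)]\,ue^{-\theta_cu}k(u)\,du .
\]
Take $h=1_{(z+1,z+2]}$ and keep only the event $\{Z\le z\}$ on the right. There $u$ ranges over an interval of length one inside $[1,z+2]$. We obtain
\[
(z+2)\,\P(Z>z)\ge q\,k(z+2)\,e^{-\theta_c(z+2)}\,\E\big[e^{\theta_cZ};Z\le z\big].
\]
By (\ref{edge}) and (\ref{below}), $\P(Z>z)\ge cz^{-19/2}e^{-I(z)}$. \qed

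\end{document}
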